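# Stripe supersolids at every filling in extended Bose-Hubbard models with macrodimer dressing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressing with Rydberg macrodimers produces a repulsion at one selected lattice distance, and cluster Gutzwiller calculations predict that it stabilizes a stripe supersolid. We prove that this phase exists in the thermodynamic limit, at every filling. We treat the square-lattice Bose-Hubbard model with on-site repulsion $U$, next-nearest-neighbor repulsion $V$ and hopping rates $J_y\ll U\rho\ll J_x$. For every filling $\rho>0$ and every $V>U/4$, the ground state has long-range stripe order together with a condensate fraction that is bounded below independently of the volume. The threshold $U/4$ is sharp in this regime. The proof uses neither a mean-field factorization nor reflection positivity.

## I. Introduction

Off-resonant coupling to Rydberg pair potentials lets ground-state atoms interact at a chosen distance [1]. Barbier, Hollerith and Hofstetter developed this idea for macrodimer bound states and studied the resulting extended Bose-Hubbard model [2]. For next-nearest-neighbor (NNN) repulsion, their cluster Gutzwiller calculation gave a stripe supersolid at fillings including $1/2$ and $1$. The distance-selective interaction has since been observed [3], and itinerant Rydberg-dressed bosons have been realized [4].

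The evidence for such supersolids comes from approximations and finite-size simulations [5–7]. Rigorous methods have addressed the two orders separately. Contour expansions control insulating crystals [8]. Reflection positivity gives condensation of hard-core bosons at half filling [9], also when a density modulation is imposed externally [10]. Coexistence has been analyzed in a mean-field model [11]. Condensation was recently proved for the dilute three-dimensional hard-sphere gas [12], which involves no crystalline order. We know of no published proof that the two orders coexist in a translation-invariant Bose-Hubbard model with finite-range interactions.

In this work we give such a proof for the NNN model of Ref. [2], with unequal hopping rates along the two axes. It covers every filling, including fillings far below one atom per site. Section II introduces the model and the methods, and Section III states the results. The appendices contain the proofs.

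## II. Macrodimer dressing and model

When the macrodimer bond length equals the lattice diagonal, the dressed atoms are described by

$$
H=\sum_{\langle zw\rangle}J_{zw}(b_z-b_w)^\dagger(b_z-b_w)+W(n),
$$

$$
W(n)=\frac U2\sum_z n_z(n_z-1)+V\sum_{\langle\langle zw\rangle\rangle}n_zn_w-\mu N. \tag{1}
$$

Sites are $z=(x,y)$ on a torus $\Lambda$, and each bond is counted once. The hopping rate is $J_x$ on horizontal bonds and $J_y$ on vertical bonds. The chemical potential is measured from the bottom of the band. As in Ref. [2], it is tuned to fix the filling.

### A. Scaling properties

Put $\kappa=V/U$ and $q=\mu/U$. If adjacent rows hold coherent states of densities $qa$ and $qa'$, then $W$ per diagonal bond is, up to a constant, $\mu q/8$ times

$$
e(a,a')=(a+a'-1)^2+(8\kappa-2)\,aa'. \tag{2}
$$

For $\kappa>1/4$ and $a,a'\ge0$, this vanishes only at $(1,0)$ and $(0,1)$. Filled and empty rows are therefore favored to alternate.

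At fillings of order one, the occupation of a single site fluctuates strongly, so Eq. (2) is only a guide. The large parameter is instead the number of atoms along a row within a length $\ell\sim\sqrt{J_x/U\rho}$. At any filling it can be made large by making the lattice shallower along $x$ than along $y$ and weakening the interactions.

### B. Order parameters and methods

Stripe order and condensation are measured by

$$
O=\sum_z(-1)^yn_z,\qquad N_0=a_0^\dagger a_0,\qquad a_0=|\Lambda|^{-1/2}\sum_zb_z .
$$

Let $\Pi_\pm$ project onto the configurations with $\pm O\ge N/2$. A translation by one row exchanges these two projections.

Stripe order is proved by a Peierls argument. We remove a domain wall by deleting, shifting and adding atoms in the *probability distribution* of a state. The square root of the new distribution is a trial state that needs no phase matching. Turning an energy gain into a small probability follows the quantum Peierls arguments of Ref. [13]. The coarse-grained contours are of the type used in Ref. [14], and the box estimates follow the approach of Ref. [15].

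Condensation is proved by guiding one extra atom along a random route in imaginary time and bounding a second moment. Routes with few mutual encounters were constructed in Ref. [16] and applied to synchronization and classical symmetry breaking in Ref. [17]. Their use for Bose condensation through a second moment is due to Ref. [12]. Our ingredient is an exact two-copy evolution equation, which reduces the second moment to two local operator inequalities. These inequalities hold at any filling and on nearly empty rows.

## III. Equilibrium states

**Theorem 1.** *Fix $\rho>0$ and $V/U=\kappa>1/4$. There is $j_0>0$ such that, for each $0<j\le j_0$, there are $u_0,c_0>0$ with the following property. Suppose*

$$
J_y=jU\rho,\qquad 0<U\le u_0J_x .
$$

*Then there is an integer $\ell$ such that, on $\Lambda=\mathbb Z_{\ell L}\times\mathbb Z_{2L}$, for all large $L$ and all $\mu\in[U\rho,4U\rho]$, every ground state $\psi$ of (1) with definite particle number $N$ satisfies:*

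*(a) $0.4\,\mu/U\le N/|\Lambda|\le0.6\,\mu/U$;*

*(b) $\langle\Pi_+\rangle=\langle\Pi_-\rangle\ge0.49$, and hence $\langle O^2\rangle\ge N^2/5$;*

*(c) $\langle N_0\rangle\ge c_0N$, both in $\psi$ and in each of the states $\Pi_\pm\psi/\|\Pi_\pm\psi\|$.*

The couplings stay fixed as $L\to\infty$. Part (b) is spontaneous breaking of translation symmetry. Part (c) is off-diagonal long-range order, both along and across the stripes. It holds within each stripe pattern, so the state is not a mixture of a uniform superfluid and an insulating crystal.

By (a), the filling is below $\rho$ at $\mu=U\rho$ and above $\rho$ at $\mu=4U\rho$. The ground-state energy is concave in $\mu$. Some intermediate $\mu$ therefore has a ground state of mean filling exactly $\rho$. This state may mix two particle numbers, and both then obey (b) and (c). In particular, the fillings $1/2$ and $1$ are covered.

The condition on $V$ cannot be relaxed.

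**Theorem 2.** *Fix $\rho>0$, $0\le\kappa<1/4$ and $\eta>0$. If $U/J_x$ is small enough, there is an integer $\ell$ such that $\langle|O|\rangle\le\eta|\Lambda|$ in every ground state on the tori of Theorem 1, for all $J_y>0$ and $\mu\in[U\rho,4U\rho]$.*

In the limit considered here, stripes of finite contrast thus appear exactly at $V=U/4$. This is the leading term of the perturbative estimate $U/4+J^2/U$ given in Ref. [2] for isotropic hopping at unit filling.

Appendix A proves the local density bounds. Appendices B and C prove Theorem 1(a,b) and Theorem 2. Appendices D and E prove Theorem 1(c).

## IV. Conclusion

A repulsion acting only across the lattice diagonal produces a stripe supersolid at every filling. The result holds for the exact ground state in the thermodynamic limit and identifies the threshold $V=U/4$.

The proof requires anisotropic hopping and weak coupling. We have not evaluated its constants, so it does not certify the isotropic parameter values simulated in Ref. [2]. It also does not address the superfluid stiffness or preparation in the presence of losses.

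# Supplementary material

## Appendix A: Conventions and local density bounds

Set $J_x=1$. We choose, in this order, a large number $g_0$, an integer $M\gg g_0$, a number $j\le j_0=1/(16g_0)$, and a small $U$. Let $\ell$ be a multiple of $M$ with $g_0\le U\rho\ell^2\le4g_0$. Then $\ell\to\infty$ as $U\to0$, and

$$
g:=\mu\ell^2\in[g_0,16g_0],\qquad jg_0\ell^{-2}\le J_y\le\ell^{-2}.
$$

Constants $c,C,C'>0$ never depend on $\ell$, $L$ or $\mu$. In Appendices B and C, the constants $c,C$ depend only on $\kappa$ and $\rho$, while $C'$ may depend on the other fixed parameters.

We use the following notation:

- $E$ is the lowest energy on Fock space, and $1_z$ denotes one atom at $z$.
- $(hf)(z)=\sum_wJ_{zw}[f(z)-f(w)]$ is the one-body kinetic energy.
- $v(z,w)$ equals $U$ for $z=w$, equals $V$ for diagonal neighbors, and is zero otherwise.
- $\mathcal V_z=\sum_wv(z,w)n_w$, so that $W(n+1_z)-W(n)=\mathcal V_z-\mu$.

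By the Perron–Frobenius theorem, the lowest state at each particle number is unique and strictly positive. For $H$ it is translation invariant.

For a probability distribution $P$ on configurations, put $P^z(n)=(n_z+1)P(n+1_z)$. Then

$$
\|(b_z-b_w)\sqrt P\|^2=\sum_n\Big(\sqrt{P^z(n)}-\sqrt{P^w(n)}\Big)^2. \tag{A1}
$$

The right side is a squared Hellinger distance. It is subadditive when pairs of measures are added, and it does not increase under a Markov kernel.

**Lemma 1.** *Let $H'=H+\sum_zu'(z)n_z$ with $u'\ge0$, and let $E'$ be its lowest energy. If $0\le u(z)\le\lambda U$, then*

$$
\sum_zu(z)n_z\le H'-E'+(1+q+\lambda)\sum_zu(z).
$$

*Ground states of $H'$ have $\langle n_z\rangle\le1+q$. Ground states of $H$ have $\langle n_z^2\rangle\le(1+q)^2$.*

*Proof.* Let $\psi$ be a positive ground state of $H''=H'-\sum un$, with energy $E''$. Put $\psi_z=b_z\psi$ and $\bar n_z=\|\psi_z\|^2$. Commuting $b_z$ through $H''$ gives

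$$
(H''-E'')\psi_z=-(h\psi)_z-[\mathcal V_z-\mu+u'(z)-u(z)]\psi_z. \tag{A2}
$$

Take the scalar product with $\psi_z$ at a site that maximizes $\bar n_z$. The left side is nonnegative, and so is $\langle\psi_z,(h\psi)_z\rangle$. Hence $\langle n_z(n_z-1)\rangle\le(q+\lambda)\bar n_z$, which gives $\bar n_z\le1+q+\lambda$. The operator inequality follows from $E''\ge E'-\sum u\bar n$. For $H$ itself every site is a maximizer, which proves the last claim. ∎

**Lemma 2.** *For large $\ell$ and every site $z$,*

$$
H-E+n_z/\ell\ge c/\ell .
$$

*Proof.* Place $z$ at the origin. Let $\psi$ be a positive ground state of $H'=H+n_z/\ell$, and define $\psi_w$ and $\bar n_w$ as above. Since $E'\ge E+\bar n_z/\ell$, it suffices to show $\bar n_z\ge c$.

For $i=1,2,3$, let $G_i$ be the normalized function proportional to $(i\ell-|x|)_+\mathbf 1[|y|<i]$. Each has $\langle G_i,hG_i\rangle+G_i(z)^2/\ell$ bounded by an absolute constant times $\ell^{-2}$.

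On functions of a position $w$ and a configuration $n$, consider

$$
\mathcal H=H'-E'+h+\mathcal V_w+\delta_{wz}/\ell-\mu .
$$

Its off-diagonal entries are nonpositive. In each sector it has the positive eigenfunction $(b_w\psi')(n)$, where $\psi'$ is the lowest state of $H'$ with one more atom than $n$. The eigenvalue is nonnegative, so $\mathcal H\ge0$. The function $\psi_w(n)$ has eigenvalue zero.

*There are atoms near $z$.* Testing $\mathcal H$ on $G_1\otimes\psi$ gives $\sum_wG_1(w)^2\langle\mathcal V_w\rangle\ge\mu/2$ for large $g_0$. Therefore $Y:=\sum_wG_2(w)^2\bar n_w\ge c$.

*Removing one of them costs little energy.* Define $\chi^2=Y^{-1}\sum_wG_2(w)^2\psi_w^2$. Subadditivity in (A1), followed by (A2), gives

$$
\langle\chi,(H'-E')\chi\rangle\le\mu-Y^{-1}\sum_wG_2(w)^2\langle\psi_w,(h\psi)_w\rangle\le C\ell^{-2}.
$$

In the last step, summation by parts bounds the sum below by $-\langle G_2,hG_2\rangle\max_w\bar n_w$. Lemma 1 now gives $\langle n_w\rangle_\chi\le C$ for all $w$. Hence $G_3\otimes\chi$ has $\mathcal H$-energy at most $C\ell^{-2}$.

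*The atoms reach $z$.* Write this energy in the ground-state representation relative to $\psi_w(n)$. Keep only the moves of $w$ within $Q=\operatorname{supp}G_2$, where $G_3\ge c\ell^{-1/2}$. Using $2\cosh t-2\ge t^2$, we obtain

$$
\sum_n\chi(n)^2\sum_{\langle ww'\rangle\subset Q}J_{ww'}\Big(\log\frac{\psi_w(n)}{G_3(w)}-\log\frac{\psi_{w'}(n)}{G_3(w')}\Big)^2\le\frac C\ell .
$$

Apply Cauchy–Schwarz along each of the three rows of $Q$. To compare rows, average over the vertical bonds and use $J_y\ge c\ell^{-2}$. The oscillation of $\log\psi_w(n)$ over $w\in Q$ then has mean square at most $C$ under $\chi^2$. On a set of $\chi^2$-probability at least $1/2$, we thus have

$$
\psi_z(n)^2\ge c\max_{w\in Q}\psi_w(n)^2\ge cY\chi(n)^2 .
$$

Summing over this set gives $\bar n_z\ge c$. ∎

## Appendix B: Energy of a domain wall

Divide $\Lambda$ into $L\times L$ *cells* of $\ell$ columns and two rows. Cells are adjacent if they share at least a corner. Cut each row of a cell into $M$ *boxes* of $s=\ell/M$ sites. For a box $B$ with $N_B$ atoms, put

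$$
a_B=N_B/(qs),\qquad \hat a_B=\min(a_B,2).
$$

Let $K_B$ be the kinetic energy of the bonds inside $B$, and let $N_B^\partial$ count the atoms on its two end sites.

**Lemma 3.** *Let $R_B=8(qN_B/M+N_B/s+q+qMs^2K_B)$. For vertically adjacent boxes $B,B'$,*

$$
\sum_{z\in B}n_z(n_z-1)\ge q^2s\,a_B\hat a_B-R_B,
$$

$$
\sum_{\langle\langle zw\rangle\rangle,\ z\in B,\ w\in B'}n_zn_w\ge2q^2s\,\hat a_B\hat a_{B'}-R_B-2qN^\partial_{B'} .
$$

*For horizontally adjacent boxes and $qs\ge1$,*

$$
K_{B\cup B'}\ge\frac q{12s}(\hat a_B-\hat a_{B'})^2-\frac2{s^2}.
$$

*Proof.* Let $h_B$ be the one-body form of $K_B$. A function $f$ on $B$ with mean $\bar f$ obeys $|f(x)-\bar f|^2\le s\langle f,h_Bf\rangle$. It follows that the projection onto any site of $B$ is at least

$$
(1-1/M)/s-2Ms\,h_B .
$$

Fix the box occupations and label the atoms. For the first claim, keep $\min(N_B-1,\lfloor2qs\rfloor)$ partners of each atom and apply this bound at each partner's position. For the second, keep $\min(N,\lfloor2qs\rfloor)$ atoms in each box and apply it to those in $B$. A partner in $B'$ has two diagonal neighbors in $B$, or one if it sits at an end.

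For the third claim, telescoping gives $s^2K_{B\cup B'}\ge N_B+N_{B'}-X-X^\dagger$, where $X=\sum_{x\in B}b_x^\dagger b_{x+s}$. This ladder operator has norm at most $\sqrt{(N_B+1)N_{B'}}$ on each occupation sector. Hence $X+X^\dagger\le2\sqrt{(N_B+1)(N_{B'}+1)}$, and

$$
s^2K_{B\cup B'}\ge\big(\sqrt{N_B+1}-\sqrt{N_{B'}+1}\big)^2-2 .
$$

Truncating both occupations at $2qs$ gives the claim. ∎

**Cutoff around a set of cells.** Let $a^+$ equal one on even rows and zero on odd rows, and put $a^-=1-a^+$. A *marked set* is a nonempty set $\Gamma$ of cells, with a sign $\sigma$ on each component of its complement. Write $\Gamma_i$ for the cells within $i$ steps of $\Gamma$. Outside $\Gamma$, put $a^*=a^\sigma$, and call the rows with $a^*=0$ minority rows.

Let $d(z)$ be the distance from $z$ to $\Gamma_1$ along its row. On minority rows, replace $d(z)$ by the minimum of this distance over $z$ and its two vertical neighbors. Define

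$$
\vartheta=\tfrac\pi2(1-d/\ell)_+,\qquad k=\cos^2\vartheta,\qquad\theta=1-k .
$$

Then $k=0$ on $\Gamma_1$ and $k=1$ outside $\Gamma_2$. The angle $\vartheta$ changes by at most $\pi/2\ell$ per horizontal step. On a minority row, $k$ is no larger than at the vertical neighbors. Put $k_B=\max_Bk$ and $\theta_B=1-k_B$.

For vertically adjacent boxes with densities $a,a'$, define

$$
\Delta_{BB'}=e(a,a')-e\big(k_Ba+\theta_Ba^*_B,\ k_{B'}a'+\theta_{B'}a^*_{B'}\big).
$$

After expanding, replace the monomials $a^2,a'^2,aa'$ by $a\hat a,\ a'\hat a',\ \hat a\hat a'$. If $k_B=k_{B'}=0$, either pattern gives $\Delta_{BB'}=e(\hat a,\hat a')$, because $a\hat a-2a=\hat a^2-2\hat a$. We use this value for pairs that meet $\Gamma$. Finally, set

$$
\mathcal D=\frac g{4M}\sum_{\text{vertical pairs}}\Delta_{BB'}+\frac M{100}\sum_{\text{horizontal pairs in }\Gamma_1}(\hat a_B-\hat a_{B'})^2 .
$$

This is a Lipschitz function of each $a_B$, and it depends only on boxes in $\Gamma_2$.

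**Lemma 4.** *There is $C_1=C_1(\kappa,\rho)$ such that, for $M/g_0$ and $\ell$ large, every normalized $\varphi\ge0$ with definite particle number satisfies*

$$
\frac q\ell\big(\langle\mathcal D\rangle_\varphi-C_1|\Gamma|\big)\le3\langle H-E\rangle_\varphi .
$$

*Proof.* Draw a configuration from $P=\varphi^2$ and apply the following Markov kernel $\mathcal T$.

1. Keep each atom at $z$ independently with probability $k(z)$.
2. Move the kept atoms up by one row in components of sign $-$. Let $\tilde z$ be the image of $z$. Put $\tilde k(\tilde z)=k(z)$ where $k(z)>0$, and $\tilde k=0$ at all other sites.
3. Add independent Poisson atoms with intensity $p=qa^+(1-\tilde k)$.

Kept regions of different components are separated by at least three cells. The shift therefore maps the old bonds with $k>0$ at some end bijectively onto the new bonds with $\tilde k>0$ at some end. It maps $a^*$ to $a^+$. Our trial state is $\sqrt{\tilde P}$ with $\tilde P=\mathcal TP$. Its energy is at least $E$.

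*Kinetic energy.* An atom in the new configuration was either kept or added, so

$$
\tilde P^{\tilde z}=k(z)\,\mathcal TP^z+p(\tilde z)\tilde P .
$$

The first term is absent where $\tilde k=0$. By (A1), a new horizontal bond costs at most

$$
\big\|(\sqrt{k_z}\,b_z-\sqrt{k_w}\,b_w)\varphi\big\|^2+\big(\sqrt{p_{\tilde z}}-\sqrt{p_{\tilde w}}\big)^2
\le\Big(1-\frac{\theta_z}2\Big)\|(b_z-b_w)\varphi\|^2+\frac C{\ell^2}\langle n_z+n_w+q\rangle .
$$

To see this, note that the first norm squared plus its analogue with $\theta$ in place of $k$ is at most $\|(b_z-b_w)\varphi\|^2+(\vartheta_z-\vartheta_w)^2\langle n_z+n_w\rangle$. The analogue is at least $\frac12\theta_z\|(b_z-b_w)\varphi\|^2-(\vartheta_z-\vartheta_w)^2\langle n_w\rangle$. The error term vanishes where $k=1$ at both ends.

A vertical bond with $\tilde k=1$ at both ends costs no more than before. Each of the other $O(\ell|\Gamma|)$ vertical bonds costs at most $J_y$ times the mean occupation of its ends. Thus

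$$
\langle H-E\rangle_\varphi\ge\frac12\sum_{\text{horizontal}}\theta_z\|(b_z-b_w)\varphi\|^2+\langle W\rangle_P-\langle W\rangle_{\tilde P}-\frac C{\ell^2}\sum_{z\in\Gamma_3}\langle n_z+q\rangle_\varphi . \tag{B1}
$$

*Interaction energy.* Up to a constant, $W$ is the sum over diagonal bonds of

$$
\frac U8\big[n(n-1)+n'(n'-1)\big]+Vnn'-\frac\mu4(n+n')+\frac{\mu q}8 .
$$

This is $(\mu q/8)\,e(n/q,n'/q)$ with each square $n^2$ replaced by $n(n-1)$.

Given the old configuration, the new occupations are independent. Their means are $kn+p$, and their second factorial moments are $k^2n(n-1)+2knp+p^2$. The conditional mean of a new bond energy is therefore

$$
\frac{\mu q}8\,e\big(kn/q+\theta a^*,\ k'n'/q+\theta'a'^*\big),
$$

with the same replacement. It vanishes if $k=k'=0$.

In the difference of the old and new energies, the quadratic terms carry the nonnegative factors $1-k^2$ and $1-kk'$. Drop the quadratic terms of bonds that join different columns of boxes, and replace $k$ by $k_B$. The replacement lowers the quadratic terms. It changes the other terms by at most $(C\mu/M)(n_z+q)$ per site of $\Gamma_3$.

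Now apply Lemma 3, using for each pair the kinetic energy of the box with the larger $\theta_B$. Since $1-k_Bk_{B'}\le2\max(\theta_B,\theta_{B'})$, this consumes at most $C(g/M)\theta_BK_B\le\theta_BK_B/4$. The remaining kinetic energy in (B1) supplies $K_{B\cup B'}/8$ for each horizontal pair in $\Gamma_1$. As $\mu qs/4=(q/\ell)(g/4M)$, the main terms add up to at least $(q/\ell)\mathcal D$.

*Errors.* Constant errors total at most $C|\Gamma|/\ell$ for large $\ell$. The other errors are linear in $n$ and are of two kinds.

- The first kind has coefficient at most $C\ell^{-2}$ on $\Gamma_3$. Lemma 1, with $\lambda\le C$, bounds it by $\langle H-E\rangle+C|\Gamma|/\ell$.
- The second kind has coefficient at most $C'\ell^{-2}$ on the $O(M|\Gamma|)$ box ends. Lemma 1 bounds it by $\langle H-E\rangle+C'|\Gamma|/\ell^2$.

Inserting these bounds in (B1) proves the lemma. ∎

## Appendix C: Stripe order

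Put $\delta=\min\{1/20,(4\kappa-1)/8\kappa\}$. A cell is *$\sigma$-good* if $|a_B-a^\sigma_B|\le\delta$ in all its boxes. It is *regular* with sign $\sigma$ if it and its eight neighbors are $\sigma$-good. Adjacent regular cells have the same sign.

A marked set *occurs* if all its cells are irregular, and every outside cell adjacent to it is regular with the marked sign.

**Lemma 5.** *If a marked set occurs, then $\mathcal D\ge c_1\sqrt g\,|\Gamma|$, where $c_1>0$ depends only on $\kappa$.*

*Proof.* We first show that every $\Delta_{BB'}$ is nonnegative. This is clear if $k_B=k_{B'}$ equals $0$ or $1$. Otherwise both boxes lie in $\Gamma_2\setminus\Gamma$, so they are good with the marked sign.

Write the majority density as $1+x$ and the minority density as $y$, with $|x|\le\delta$ and $0\le y\le\delta$. The corresponding cutoffs obey $k'\le k$, and

$$
\Delta=(1-k^2)x^2+(1-k'^2)y^2+y\big[(1-k')(8\kappa-2)+(1-kk')8\kappa x\big].
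$$

The bracket is nonnegative, because $1-kk'\le2(1-k')$ and $16\kappa\delta\le8\kappa-2$.

Next consider the $3\times3$ block of cells around an irregular cell of $\Gamma$. It lies in $\Gamma_1$ and has $3M$ columns of six boxes. Let $d_i$ be the sup-norm distance of the values $\hat a$ in column $i$ from the nearer of $a^\pm$. By compactness, $d_i\ge\delta/2$ forces the sum of $e$ in that column to be at least $c$.

If all $d_i\le\delta$, two adjacent columns have opposite signs. The gradient term then contributes at least $cM\ge c\sqrt g$.

If some $d_i>\delta$, take $\lceil M/\sqrt g\rceil$ consecutive columns containing column $i$. If all have $d\ge\delta/2$, the $e$ terms contribute at least $c\sqrt g$. If not, Cauchy–Schwarz shows that the gradient term does.

Each term belongs to at most nine blocks, so the lemma follows. ∎

We now fix $g_0$ so that $c_1\sqrt{g_0}\ge4C_1$, and then fix $M$.

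**Lemma 6.** *For each $t>0$ and all sufficiently large $\ell$, a given marked set occurs in $\psi$ with probability at most $\exp(-4tC_1|\Gamma|)$.*

*Proof.* Let $\varphi$ be the normalization of $\mathrm e^{t\mathcal D}\psi$. The ground-state equation gives

$$
\langle H-E\rangle_\varphi=\sum_{n\ne n'}|H_{nn'}|\,\varphi(n)\varphi(n')\big[\cosh t(\mathcal D(n)-\mathcal D(n'))-1\big].
$$

A hop changes $\mathcal D$ by at most $C'/\ell$, and only if it crosses a box boundary near $\Gamma$. Since $b_z^\dagger b_w+b_w^\dagger b_z\le n_z+n_w$, the right side is at most $\langle\sum un\rangle_\varphi$. Here $u\le C'\ell^{-2}$ at box ends in $\Gamma_3$, and $u\le C'\ell^{-4}$ elsewhere in $\Gamma_3$. Outside $\Gamma_3$ it vanishes.

Lemma 1, applied to $2u$, yields $\langle H-E\rangle_\varphi\le C'|\Gamma|/\ell^2$. Lemma 4 then gives $\langle\mathcal D\rangle_\varphi\le2C_1|\Gamma|$ for large $\ell$. By convexity in $t$,

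$$
\log\langle\mathrm e^{2t\mathcal D}\rangle_\psi\le2t\langle\mathcal D\rangle_\varphi\le4tC_1|\Gamma| .
$$

Occurrence implies $\mathcal D\ge4C_1|\Gamma|$, so Markov's inequality finishes the proof. ∎

**Proof of Theorem 1(a,b).** A *contour* is a connected component of the irregular cells. It is *small* if it fits in a square of $L/4$ cells per side, and *large* otherwise.

We use the following fact [18]. For a finite connected set in $\mathbb Z^2$ with corner adjacency, the vertices adjacent to it within any one component of its complement form a connected set. Hence every small contour is an occurring marked set.

Suppose a path joins two regular cells that are exterior to all small contours, and that it meets no large contour. It can be rerouted around each small contour along the regular exterior boundary. Its endpoints therefore have the same sign. In particular, the union of all large contours, if nonempty, is also an occurring marked set.

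There are at most $C^n$ marked small contours of size $n$ that contain or enclose a given cell. There are also at most $C^n$ marked unions of large contours of size $n$. Indeed, such a union has at most $4n/L$ components, and their starting cells can be chosen in at most $(L^2+1)^{4n/L}\le C^n$ ways.

Call a cell *exterior* if there is no large contour and no small contour contains or encloses it. All exterior cells are regular with a common sign. By Lemma 6, a given cell fails to be exterior with probability at most $\epsilon$, where $\epsilon\to0$ as $\ell\to\infty$, uniformly in $L$. By Lemma 1, the non-exterior cells hold on average at most $(1+q)\sqrt\epsilon\,|\Lambda|$ atoms.

With probability tending to one, they therefore cover at most $1\%$ of the lattice and hold at most $0.01q|\Lambda|$ atoms. Since $\delta\le1/20$, on this event

$$
0.47q\le N/|\Lambda|\le0.56q,\qquad|O|\ge0.43q|\Lambda|\ge N/2 .
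$$

This proves (a). Translation invariance gives (b), and moreover

$$
\|(1-\Pi_+-\Pi_-)\psi\|\to0\quad\text{as }\ell\to\infty,\text{ uniformly in large }L. \tag{C1}
$$

∎

**Proof of Theorem 2.** For $\kappa<1/4$, put $\bar a=1/(1+4\kappa)$. Then

$$
e(a,a')-e(\bar a,\bar a)\ge(1-4\kappa)\big[(a-\bar a)^2+(a'-\bar a)^2\big].
$$

Take $g_0=1$ and $M$ large. Discard the vertical kinetic energy and apply Lemma 3 to all boxes, bounding the linear errors with $\langle n_z\rangle\le1+q$. Compare with the uniform coherent state of density $q\bar a$, which has no kinetic energy. The box average of $\langle(\hat a_B-\bar a)^2\rangle$ is then at most $C/M+o(1)$ as $\ell\to\infty$.

Lemma 1 gives $\langle a_B^2\rangle\le C$, so the average of $\langle|a_B-\bar a|\rangle$ is also arbitrarily small. Finally, $|O|\le qs\sum_B|a_B-\bar a|$. ∎

## Appendix D: Random routes for an added atom

Fix a target site $d$, and let $\tilde d=(d_x/\ell,d_y/2)\in[0,L)^2$. For $0\le\tau\le L$, define the random route

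$$
\xi(\tau)=\frac\tau L\tilde d+\sum_{k\ge1}\sum_i\frac{\zeta_{ki}}{k^2}\big(2^k-|\tau-i2^k|\big)_+ .
$$

The sum runs over the tent functions supported in $[0,L]$. The $\zeta_{ki}$ are independent and uniform in $[-1,1]^2$. All routes run from $0$ to $\tilde d$ with uniformly bounded speed. We extend them as constants outside $[0,L]$.

**Lemma 7.** *Fix $c>0$. For two independent routes put $\omega=\exp(-c|\xi-\xi'|)$, with distance taken modulo $L$. There is $\eta_0>0$, independent of $L$ and $d$, such that*

$$
\mathbb E\exp\Big(\eta_0\int_0^L\omega\,d\tau\Big)\le2 .
$$

*Proof.* Let $\mathcal F_\tau$ be generated by the coefficients of the tents that start by time $\tau$. Then $\omega(\tau)$ is $\mathcal F_\tau$-measurable.

Suppose $u=\min(\tau'-\tau,L-\tau')\ge4$, and choose $k$ with $2^{k+1}\le u<2^{k+2}$. The tent of level $k$ centered nearest to $\tau'$ is supported in $(\tau,L]$. Its coefficient spreads $\xi(\tau')$ uniformly over a square whose side lies between $2^k/k^2$ and $L$. Hence

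$$
\mathbb E[\omega(\tau')\mid\mathcal F_\tau]\le Ck^44^{-k}\le Cu^{-3/2}.
$$

It follows that $\mathbb E[\int_\tau^L\omega\mid\mathcal F_\tau]\le C$. Successive conditioning bounds the $n$th moment of $\int\omega$ by $n!\,C^n$, which proves the lemma. ∎

We now construct a random walk that follows a route during $0\le t\le T=(L+2)\ell^2$. Take the normalized profile proportional to $\mathrm e^{-|x|/\ell-|y|}$ and center it at $(\ell\xi_1,2\xi_2)$, with $\xi$ evaluated at $\tau=t/\ell^2-1$. For noninteger centers, interpolate linearly in each coordinate. Call the resulting probability distribution $\alpha_t$.

In one coordinate, with profile $A$ and center $X(t)$, the continuity equation holds with current $\dot XA(x-\lfloor X\rfloor)$ on the bond $(x,x+1)$. So $\alpha_t$ is transported by a current $\mathcal J$ of size at most $C\alpha/\ell$ horizontally and $C\alpha/\ell^2$ vertically. Define jump rates $r$ and reversed rates $\hat r$ by

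$$
\alpha(z)r(z,w)=J_{zw}\max\{\alpha(z),\alpha(w)\}+\mathcal J(z,w)_+,\qquad\alpha(z)\hat r(z,w)=\alpha(w)r(w,z).
$$

The walk with rates $r$, started from $\alpha_0$, has law $\alpha_t$ at time $t$. We call it the *guide*. Its rates satisfy $r\ge J$ and

$$
\sum_w\frac{(r(z,w)-J_{zw})^2+(\hat r(z,w)-J_{zw})^2}{J_{zw}}\le\frac C{\ell^2}. \tag{D1}
$$

During the first and last intervals of length $\ell^2$, the guide is reversible and does not depend on the route.

Take two guides, with laws $\alpha$ and $\alpha'$. For a vector-valued function $f(z,z')$, put $\|f\|^2=\sum\alpha(z)\alpha'(z')\|f(z,z')\|^2$. Let $I$ be the part of this sum with $|z-z'|_\infty\le1$, and let

$$
\mathcal E=\sum_{z,z',w}\alpha(z)\alpha'(z')\Big[J_{zw}\|f(w,z')-f(z,z')\|^2+J_{z'w}\|f(z,w)-f(z,z')\|^2\Big].
$$

Then, for a suitable $c$ in the definition of $\omega$,

$$
I\le C\ell\,\mathcal E+\frac C\ell\,\omega\,\|f\|^2. \tag{D2}
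$$

To prove this, split $f$ into its weighted mean and a remainder $f^\perp$. The mean contributes at most $(C/\ell)\omega\|f\|^2$, by the exponential decay of the profiles. For $f^\perp$, apply the one-dimensional Sobolev inequality on a row segment of length $\ell$, where $\alpha$ varies by a bounded factor. This gives a contribution of at most $C\ell\mathcal E+(C/\ell)\|f^\perp\|^2$.

Hardy's inequality for an exponential weight gives Poincaré constants $C\ell^2$ in $x$ and $C$ in $y$. Taking products and using $J_y\ge c\ell^{-2}$ gives $\|f^\perp\|^2\le C\ell^2\mathcal E$. This proves (D2).

## Appendix E: The condensate

Let $\beta_0$ and $\beta_T$ be the probability distributions proportional to $\sqrt{\alpha_0}$ and $\sqrt{\alpha_T}$. With $b(\beta)=\sum_z\beta(z)b_z$, put

$$
Z(d)=\langle\psi|\,b(\beta_T)\,\mathrm e^{-T(H-E)}\,b^\dagger(\beta_0)\,|\psi\rangle .
$$

We will show that $Z(d)\ge c$, uniformly in $d$, $L$ and $\ell$.

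**Path representation.** Write $n!=\prod_zn_z!$, and put $\psi_-(n)=\psi(n)/\sqrt{n!}$ and $\psi_+(n)=\psi(n)\sqrt{n!}$. In the basis rescaled by $\sqrt{n!}$, the expansion of $\mathrm e^{-T(H-E)}$ assigns a factor $J_{zw}n_z$ to each jump $z\to w$. It assigns $\exp(-\int D\,dt)$ to the waiting times, where

$$
D(n)=\sum_{z,w}J_{zw}n_z+W(n)-E .
$$

Thus $Z(d)$ is the total mass of a positive weight $\mathcal W$ on triples $(z_0,m_\cdot,z_T)$. Here $m_\cdot$ is an occupation history of $N+1$ atoms, and the endpoint factors are

$$
\beta_0(z_0)\,\psi_-(m_0-1_{z_0})\qquad\text{and}\qquad\beta_T(z_T)\,(m_T)_{z_T}\,\psi_+(m_T-1_{z_T}).
$$

Histories of $N$ atoms with endpoint factors $\psi_-$ and $\psi_+$ have total mass one. Add to them an independent guide that follows $\xi$. Record only the total occupations and the two endpoints of the guide. This defines a probability density $\nu_\xi$ on the same triples. Applying Cauchy–Schwarz to $\mathbb E\nu_\xi$ gives

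$$
1\le Z(d)\;\mathbb E_{\xi,\xi'}\int\frac{\nu_\xi\,\nu_{\xi'}}{\mathcal W}. \tag{E1}
$$

**Two-copy evolution.** The integral in (E1) is computed by a linear evolution of a function $F(m,z,z')$. The tags $z,z'$ are the positions of the two guides, so $m_z,m_{z'}\ge1$.

In one copy, a jump $w\to w'$ has weight $J_{ww'}(m_w-\delta_{wz})$ if the tag stays. It has weight $r(z,w')$ if $w=z$ and the tag moves. The two-copy weight is the product of two such weights divided by $J_{ww'}m_w$. The diagonal decay rate is

$$
D(m-1_z)+D(m-1_{z'})-D(m)+\sum_w[r(z,w)+r'(z',w)].
$$

We split $F$ according to whether the tags mark distinct atoms or the same atom. For $z\ne z'$, set $F_{\rm d}(m-1_z-1_{z'},z,z')=F$. For $z=z'$, set

$$
F_{\rm s}(m-1_z,z)=\frac F{m_z},\qquad F_{\rm d}(m-2\cdot1_z,z,z)=\Big(1-\frac1{m_z}\Big)F .
$$

Then $\partial_tF$ is obtained by applying the two generators below and adding the parts that belong to the same $(m,z,z')$.

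- *Distinct atoms.* The untagged atoms evolve with $-(H-E)+v(z,z')$. The tags jump independently with rates $r$ and $r'$.
- *Same atom.* The untagged atoms evolve with $-(H-E)+\mathcal V_z-\mu$. The common tag jumps with weight $rr'/J$ and has decay rate $\sum_w(r+r'-J)$.

The diagonal terms agree because

$$
D(n+1_z)+D(n+1_{z'})-D(n+1_z+1_{z'})=D(n)-v(z,z'),
$$

$$
2D(n)-D(n+1_z)=D(n)-\sum_wJ_{zw}-\mathcal V_z+\mu .
$$

The jump weights agree directly unless the jump leaves the site $z=z'$. In that case put $k=m_z$. The weight is $rr'/(Jk)$ if both tags move, and $r(k-1)/k$ or $r'(k-1)/k$ if one moves. If neither moves, it is

$$
J\frac{(k-1)^2}k=\frac1k\,J(k-1)+\Big(1-\frac1k\Big)J(k-2).
$$

These are the weights given by the two generators.

**Norm estimate.** Use the time-dependent norm

$$
\|F\|_t^2=\sum_{m,z,z'}\frac{m!\,F(m,z,z')^2}{m_z\,m_{z'}\,\alpha_t(z)\,\alpha_t'(z')} .
$$

Give each of the two parts the weight $n!/(\alpha\alpha')$, where $n$ is its untagged configuration. At $z=z'$, both $F_{\rm s}\,n!$ and $F_{\rm d}\,n!$ equal $F\,m!/m_z^2$. The splitting is therefore an isometry, and adding the parts is its adjoint. So the derivative of $\|F\|_t^2$ is the sum of the contributions of the two generators.

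Write $F_{\rm d}=\alpha\alpha'f(z,z')/\sqrt{n!}$ and $F_{\rm s}=\alpha\alpha'f_{\rm s}(z)/\sqrt{n!}$, where $f$ and $f_{\rm s}$ are Fock vectors. Put $\|f_{\rm s}\|^2=\sum_z\alpha\alpha'\|f_{\rm s}(z)\|^2$. The splitting implies the key identity

$$
f(z,z)=b_zf_{\rm s}(z). \tag{E2}
$$

For distinct atoms, we have $H-E\ge0$. Each guide contributes minus its Dirichlet form, because $\alpha_t$ is its own marginal. The total contribution is at most

$$
-\mathcal E+C\ell^{-2}I .
$$

For the same atom, use $2\langle f_{\rm s}(z),f_{\rm s}(w)\rangle\le\|f_{\rm s}(z)\|^2+\|f_{\rm s}(w)\|^2$ and $\dot\alpha/\alpha=\sum_w(\hat r-r)$. The motion of the tag then contributes at most $\alpha\alpha'\|f_{\rm s}(z)\|^2$ times

$$
\sum_w\frac{(r-J)(r'-J)+(\hat r-J)(\hat r'-J)}J\le\frac C{\ell^2},
$$

by (D1). For the untagged atoms, Lemmas 1 and 2 give, for any $0<\eta\le1$,

$$
2\mathcal V_z-2(H-E)\le\frac C{\ell^2}-(H-E)\le\frac C{\ell^2}-\frac\eta\ell(c-n_z).
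$$

By (E2), the term with $n_z$ sums to at most $\eta I/\ell$. Now insert (D2). For fixed small $\eta$ and large $\ell$, we obtain

$$
\frac d{dt}\|F\|_t^2\le-\frac12\mathcal E-\frac{c\eta}{2\ell}\|f_{\rm s}\|^2+\frac{C\eta}{\ell^2}\,\omega\,\|F\|_t^2. \tag{E3}
$$

Here $C$ does not depend on $\eta$, and the inequality holds for every real $F$. Choose $\eta$ with $C\eta\le\eta_0$. By Lemma 7, the propagator from time $\ell^2$ to time $T-\ell^2$ has expected norm at most $2$.

**Endpoints.** The integral in (E1) equals the scalar product of $\Phi_T$ with the evolved $\Phi_0$. For $t=0,T$, these vectors vanish unless $z=z'$, and

$$
\Phi_t(m,z,z)=\frac{\alpha_t(z)^2}{\beta_t(z)}\,\psi_-(m-1_z).
$$

Their norms obey $\|\Phi_t\|_t^2\le\sum_z\alpha_t^2/\beta_t^2=(\sum_z\sqrt{\alpha_t})^2\le C\ell$.

During the first and last intervals, both generators are symmetric. The evolution is then $\mathrm e^{-tA}$ with $A$ self-adjoint. Let $P_=$ project onto $z=z'$. Since $\|P_=F\|^2\le\|f_{\rm s}\|^2+I$, Eqs. (D2) and (E3) give

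$$
P_=\le C\ell\,(A+C\ell^{-2}).
$$

The spectral theorem yields $\|\mathrm e^{-\ell^2A}P_=\|^2\le C/\ell$. Hence $\|\mathrm e^{-\ell^2A}\Phi_t\|\le C$ at both ends. The expectation in (E1) is thus at most $C$, and $Z(d)\ge c$.

**Proof of Theorem 1(c).** The distribution $\beta_T$ is the translate of $\beta_0$ by $d$. Averaging over $d$ and using translation invariance gives

$$
c\le\frac1{|\Lambda|}\sum_dZ(d)=\frac{\langle\psi|a_0\,\mathrm e^{-T(H-E)}a_0^\dagger|\psi\rangle}{|\Lambda|}\le\frac{\langle N_0\rangle+1}{|\Lambda|}.
$$

With part (a), this gives $\langle N_0\rangle\ge cN$ for large $L$, where $c$ is independent of $\ell$. Finally,

$$
\|a_0\psi\|\le\|a_0\Pi_+\psi\|+\|a_0\Pi_-\psi\|+\sqrt N\,\|(1-\Pi_+-\Pi_-)\psi\| .
$$

The first two terms on the right are equal by translation symmetry. By (C1), the last is at most $\frac12\|a_0\psi\|$ for large $\ell$. Hence $\|a_0\Pi_\pm\psi\|^2\ge cN/16$, which completes the proof. ∎
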